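# Canonical Thresholds and the Stable Range for Spaces of Rational Curves

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Let $X$ be a compact Kähler manifold with a base point. A holomorphic map $\mathbb P^1\to X$ minimizes energy in its homotopy class. Morse theory suggests that these minima should account for more and more of the topology of the whole mapping space as the class $\mathbf k$ becomes more positive. A stability theorem makes this precise by giving a range of dimensions in which the inclusion of based holomorphic maps into based continuous maps,
$$\iota_{\mathbf k}:\mathrm{Hol}_{\mathbf k}(X)\longrightarrow\Omega^2_{\mathbf k}X,$$
is an equivalence. This paper is about the size of that range. We call a map *$q$-connected* if it is bijective on $\pi_j$ for $j<q$ and surjective on $\pi_q$.

Segal [Se] showed that $\iota_k$ is $(2n-1)k$-connected for $X=\mathbb P^n$. Ranges were later found for Grassmannians [Ki], [MM], for generalized flag manifolds [BHMM], building on Gravesen [Gra], and for toric varieties [Gu], [MV], [KY].

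Boyer, Hurtubise and Milgram [BHM] treated these cases together. They consider a *principal almost solv-variety*: a smooth projective variety $X$ on which a connected solvable linear algebraic group $S$ acts with a free open orbit $U$ containing the base point. Let $D_1,\dots,D_\kappa$ be the components of the divisor $X\setminus U$. A homotopy class is recorded by its intersection numbers $\mathbf k=(k_1,\dots,k_\kappa)$ with them. A vector $\mathbf k\in\mathbb N^\kappa$ arising in this way is called *good*, and we put $l(\mathbf k)=\min k_i$. The main theorem of [BHM] gives a constant $c_0>0$, depending on $X$, such that
$$\iota_{\mathbf k}\text{ is an isomorphism on }H_t(-;\mathbb Z)\text{ for all good }\mathbf k\text{ and all }t\le c_0\,l(\mathbf k)-1. \tag{1.1}$$
In homotopy their range is $c_0\,l(\mathbf k)-\operatorname{rank}\pi_3(X)-2$. Their general argument produces a constant $c_0\le 1/2$. They indicate how to reach $c_0=1$ when the $D_i$ are smooth and cross normally. Their statements for Kähler manifolds reduce to the projective case through the Albanese map [BHM, §4], and the same reduction applies to ours.

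Later work, guided by [CJS], has mostly enlarged the class of targets; see for example [DT]. Beraldo [Be] has now proved an equivalence in the limit for every smooth projective rationally connected variety, but this gives no range in finite degree. We address the following.

**Question:** What is the best constant in (1.1)? Can one always take $c_0=1$, which is the best value for $\mathbb P^1$ [CCMM]?

One cannot, and no positive constant works for all $X$. The range is governed by the *canonical thresholds*
$$\mathrm{ct}(X,D_i)=\inf_E\frac{a(E)}{\operatorname{ord}_E D_i}.$$
Here $E$ runs over the exceptional prime divisors on smooth birational models $X'\to X$, and the discrepancy $a(E)$ is the coefficient of $E$ in $K_{X'/X}$. Put
$$c_i=\min\{1,\;2\,\mathrm{ct}(X,D_i)\},\qquad q(\mathbf k)=\min_i\,\lceil c_i(k_i+1)\rceil-1. \tag{1.2}$$

**Theorem A:** [Stable Range Theorem] *Let $X$ be a principal almost solv-variety. For every good multi-degree $\mathbf k$, the map $\iota_{\mathbf k}$ is $q(\mathbf k)$-connected.*

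Thus homotopy has the same range as homology, and the way in which different components $D_i$ meet plays no role. The map is $l(\mathbf k)$-connected whenever, for each $i$, the pair $(X,D_i)$ is log canonical or $D_i$ has at worst double points. This includes all generalized flag manifolds. When the singularities are worse, the smaller range is the true one.

**Theorem B:** [Sharpness Theorem] *Suppose that $\mathrm{ct}(X,D_i)\le 1/2$. There is a positive integer $a$, the discrepancy of a divisor computing this threshold, with the following property. If $\mathbf k$ is good, the minimum in (1.2) is attained at $i$, and $2a$ divides $q(\mathbf k)+1$, then*
$$H_{q(\mathbf k)+1}\big(\Omega^2_{\mathbf k}X,\mathrm{Hol}_{\mathbf k}(X);\mathbb Q\big)\ne0 .$$
*In particular, the connectivity of $\iota_{\mathbf k}$ is exactly $q(\mathbf k)$.*

Let $c(X)$ be the infimum of $(\min_i c_ik_i)/l(\mathbf k)$ over the good $\mathbf k$ with positive entries.

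**Corollary C:** *Statement (1.1) holds with $c_0=c(X)$, in homotopy as well as in homology. If $c(X)<1$ and each $D_i$ is indivisible in $\operatorname{Pic}X$, it fails for every larger constant. For unipotent $S$ the indivisibility is automatic, and $c(X)=\min c_i$. Every rational number in $(0,1)$ is the best constant for some equivariant compactification of a vector group.*

For example, for each $d\ge4$ there is an equivariant compactification of $\mathbb C^4$ for which $\iota_{\mathbf k}$ is exactly $3$-connected in multi-degree $(d-1,\dots,d-1)$.

We do not determine the exact range when the minimum in (1.2) is attained only at components of threshold greater than $1/2$. It can then exceed $q(\mathbf k)$, as projective spaces show.

The description of curves by principal parts, and the idea of stratifying by poles and estimating codimensions through jets, come from [Gra], [BHMM] and [BHM]. We also use (1.1), but only to identify the homology of the limit. The improvement comes from three changes.

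- Codimensions are computed exactly, using the contact loci of Ein, Lazarsfeld and Mustață [ELM].
- Poles on the smooth part of $D_i$ are allowed to collide. Stability then comes from symmetric products, as in Guest's treatment of toric varieties, although our poles carry continuous labels.
- The strata are assembled by attaching cells instead of by a spectral sequence, so no covering spaces are needed.

Sections 2 and 3 contain the geometry. Theorem A is proved in Section 4, and Theorem B and Corollary C in Section 5.

## §2. Solv-varieties and their Thresholds

### *(i) The universal torsor*

Let $N$ be the unipotent radical of $S$, and put $D=\sum D_i$. The variety $X$ is simply connected, $H_2(X)$ is free, and $\operatorname{Pic}X=H^2(X)$ is generated by the $D_i$. The relations are the divisors of the characters of $S$ [BHM, §2].

Choose divisors $H_j$ supported on $D$ whose classes form a basis of $\operatorname{Pic}X$. Let $Y\to X$ be the fibre product of the $\mathbb C^*$-bundles of the $\mathcal O(H_j)$, and let $G$ be the product of $S$ with the structure torus of $Y$. Since the $H_j$ are $S$-invariant, $G$ acts on $Y$. The action is simply transitive on the preimage $Y^\circ$ of $U$.

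Every line bundle on $X$ becomes trivial on $Y$. Hence $Y$ is quasi-affine, and the preimage of $D_i$ is the divisor of a regular function $s_i$. Fix $y_0$ over the base point, normalize so that $s_i(y_0)=1$, and write $s=(s_1,\dots,s_\kappa)$.

**Lemma 2.1:** *We can write $G=N\rtimes\mathbb T$ with $\mathbb T=(\mathbb C^*)^\kappa$, so that $s(n\tau y)=\tau\,s(y)$ for $n\in N$, $\tau\in\mathbb T$, $y\in Y$.*

**Proof:** A unit on $G$ with value $1$ at the identity is a character. So each $s_i$ is an eigenfunction of $G$. Their characters are independent, because their divisors are.

Any character, regarded as a function on $Y^\circ$, is a Laurent monomial in the $s_i$ times an eigenfunction with no zeros or poles on $Y$. This last function trivializes some $\mathcal O(\sum w_jH_j)$, so all $w_j$ vanish and the function is constant. The characters of the $s_i$ therefore form a basis, and they identify a maximal torus of $G$ with $\mathbb T$. ∎

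We shall treat one component at a time, and take it to be $D_1$. Let $D_1^\circ$ be the set of smooth points of $D$ lying on $D_1$. Put
$$Y'=\{y\in Y\text{ over }U\cup D_1^\circ:\ s_2(y)=\dots=s_\kappa(y)=1\},\qquad F=Y'\cap\{s_1=0\}. \tag{2.2}$$
By the lemma, the preimage of $U\cup D_1^\circ$ is $Y'\times(\mathbb C^*)^{\kappa-1}$. It follows that $Y'$ is smooth, $s_1:Y'\to\mathbb C$ is a submersion, and $F$ is connected. The group $N\rtimes\mathbb C^*$ acts on $Y'$, and $N$ is simply transitive on each nonzero fibre of $s_1$.

### *(ii) Thresholds and contact loci*

We recall two standard facts [Ko, §3]. First, $\mathrm{ct}(X,D_i)$ is at least the reciprocal of the largest multiplicity of a point of $D_i$. Second, if it is less than $1$, it is attained by an exceptional divisor on any log resolution. Since $2a(E)\ge a(E)+1$ for exceptional $E$, the number $c_i$ is also at least the log canonical threshold of $(X,D_i)$.

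For $0\ne\mathbf m\in\mathbb N^\kappa$, let $C_{\mathbf m}$ be the set of formal arcs in $X$ which have order of contact $m_j$ with each $D_j$ and whose origin is not in $D_1^\circ$. Its complex codimension is computed in any jet space of sufficiently high order.

**Proposition 2.3:** *We have $2(\operatorname{codim}C_{\mathbf m}-1)\ge c_1m_1$. If $\mathrm{ct}(X,D_1)\le1/2$, there is an $\mathbf m$ with*
$$\operatorname{codim}C_{\mathbf m}=a+1,\qquad c_1m_1=2a,$$
*where $a\geq 1$ is the discrepancy of a divisor computing the threshold.*

**Proof:** Take a log resolution $\mu:X'\to X$ of $(X,D)$ which is an isomorphism away from $\operatorname{Sing}D$, and let $E$ run over the components of $\mu^{-1}D$. Sort the arcs having a given finite order of contact with $D$ by the orders of contact $n_E$ of their lifts with the $E$. By [ELM, Theorem A], this gives finitely many constructible cylinders, and each nonempty one has codimension $\nu=\sum n_E(a(E)+1)$. On such a cylinder,
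$$2\nu-c_1m_1=\sum_E n_E\big(2a(E)+2-c_1\operatorname{ord}_ED_1\big).$$
The expression in parentheses is at least $2$, except for the strict transform of $D_1$, where it is at least $1$. So the sum is at least $2$ unless $\mathbf m$ is the unit vector $\mathbf e_1$. In that case $C_{\mathbf m}$ is empty.

If $\mathrm{ct}(X,D_1)\le 1/2$, choose an exceptional $E$ computing it and put $m_j=\operatorname{ord}_ED_j$. The cylinder with $n_E=1$ and all other orders zero lies in $C_{\mathbf m}$ and gives equality. ∎

### *(iii) Examples*

**Generalized flag manifolds 2.4:** Here the $D_i$ are the Schubert divisors. They have rational singularities [Ra], so the pairs $(X,D_i)$ are log canonical [Ko, §§7, 11]. Hence $q(\mathbf k)=l(\mathbf k)$.

**Compactifications with small threshold 2.5:** Let $\nu\ge3$ and $d\ge2(\nu-1)$, and put $g=y_1^d+\dots+y_\nu^d$. The group $S=\mathbb C^{\nu+1}$ acts on $\mathbb P^{\nu+1}$, with coordinates $[x:y_0:\dots:y_\nu]$, by adding multiples of $x$ to the $y_j$. The ideal $(x,g)$ is invariant. It defines an irreducible cone, smooth away from its vertex. Blow it up.

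Setting $y_0=1$ and $y=(y_1,\dots,y_\nu)$, we find two charts near the fibre over the vertex:
$$x=w\,g(y)\qquad\text{and}\qquad xv=g(y).$$
The origin of the second chart is the only singular point of the blow-up, so it is fixed by $S$. Blow it up as well. Let $C$ be the strict transform of the fibre over the vertex, and $D_1$ that of the first exceptional divisor.

The compact curve $C$ is covered by two smooth charts. One has coordinates $(w,y)$, with $x=wg(y)$. The other has coordinates $(v,y')$, with $y=vy'$ and $x=v^{d-1}g(y')$. In each of them $C$ is the first coordinate axis, $D_1$ is $\{g=0\}$, and the rest of the boundary is the hyperplane on which the first coordinate vanishes. So the boundary has simple normal crossings in a punctured neighbourhood of $C$.

Resolve the ambient variety canonically; this changes nothing near $C$. On the complement of $C$, apply to the boundary the functorial resolution which is an isomorphism over the simple normal crossings locus [BM]. Its centres are $S$-invariant and stay away from $C$.

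We obtain a smooth projective equivariant compactification $X$ of $S$. Its boundary components are all smooth, except that $D_1$ is singular along $C$. Blowing up $C$ is a log resolution, with $a(E)=\nu-1$ and $\operatorname{ord}_ED_1=d$. Therefore
$$c_1=\frac{2(\nu-1)}{d},\qquad c_j=1\quad(j\ne1).$$

## §3. Spaces of Principal Parts

### *(i) Configurations*

A *principal part* at $z\in\mathbb C$ is a germ at $z$ of a holomorphic map $f$ to $Y$ which meets $Y^\circ$, taken modulo germs of holomorphic maps to $G$. Its *multiplicity* is the vector $(\operatorname{ord}_z s_i\circ f)_i$, and $z$ is a *pole* if this is nonzero. A *configuration* is a finite set of poles together with their principal parts.

A *family* of configurations of total multiplicity $\mathbf k$ over a complex space $B$ is given by holomorphic maps to $Y$ on an open cover of $B\times\mathbb C$. These must differ on overlaps by maps to $G$, and the equation $s_i=0$ must define a divisor which is finite and flat of degree $k_i$ over $B$.

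The next proposition is essentially in [BHM, §§3–4]. We include a proof because we need it for all $\mathbf k\in\mathbb N^\kappa$, good or not.

**Proposition 3.1:**

*(a) Families of total multiplicity $\mathbf k$ are classified by a smooth variety $\mathcal P_{\mathbf k}$. The universal family has a global representative $f_\xi:\mathbb C\to Y$, $\xi\in\mathcal P_{\mathbf k}$, for which $s_i\circ f_\xi$ is a monic polynomial of degree $k_i$.*

*(b) Taking unions is an étale morphism to $\mathcal P_{\mathbf k+\mathbf k'}$ from the open set of pairs in $\mathcal P_{\mathbf k}\times\mathcal P_{\mathbf k'}$ with no common pole.*

*(c) If $\mathbf k$ is good, then $\mathcal P_{\mathbf k}=\mathrm{Hol}_{\mathbf k}(X)$.*

**Proof:** Given a family, let $p=(p_1,\dots,p_\kappa)$ be the monic polynomials defining its divisors. Acting by $\mathbb T$, we arrange that all local representatives satisfy $s\circ f=p$. Together with $p\cdot y_0$ near infinity, they define an $N$-torsor on $B\times\mathbb P^1$, trivialized along $B\times\infty$. Both cohomology groups of $\mathcal O_{\mathbb P^1}(-1)$ vanish. By induction along a central series of $N$, the trivialization therefore extends uniquely. So the family has a unique representative of the form
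$$f(z)=u(z)\,p(z)\,y_0,\qquad u\text{ holomorphic near }\infty\text{ with values in }N,\quad u(\infty)=1. \tag{3.2}$$
The same argument applies to algebraic families.

Embed $Y$ in affine space by functions which include the $s_i$ and which, with the $s_i^{-1}$, generate the coordinate ring of $Y^\circ$. The coordinates of (3.2) are polynomials whose degree is bounded in terms of $\mathbf k$. On polynomial maps of this degree, it is a closed condition to land in $\overline Y$ and have the form (3.2). It is then an open condition to land in $Y$, since this need only be checked at the poles. This constructs $\mathcal P_{\mathbf k}$ as a scheme of finite type.

A family over an Artinian base extends over any thickening of the base, because its representative germs at the poles take values in the manifold $Y$. Hence $\mathcal P_{\mathbf k}$ is smooth, proving (a). Deforming a configuration means deforming each pole separately, which proves (b).

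A based map to $X$ lifts locally to $Y$, and so gives a configuration. Two based maps with the same configuration differ by a based holomorphic map $\mathbb P^1\to S$, so they are equal. Conversely, let $\mathbf k$ be good. For each character $\chi$ of $S$ we have $\sum k_i\operatorname{ord}_{D_i}\chi=0$, and so $\chi(p(z))=\prod p_i(z)^{\operatorname{ord}_{D_i}\chi}$ tends to $1$ at infinity. Thus (3.2) projects to a based map. Both constructions work in families, proving (c). ∎

### *(ii) Plain poles and defects*

**Definition 3.3:** *A pole is **plain** if its representatives send it to a point over $D_1^\circ$. All other poles are **defects**. The **plain degree** of a configuration is the integer $n$ such that its plain poles have total multiplicity $n\mathbf e_1$.*

A pole of multiplicity $\mathbf e_1$ is plain. Under a small deformation a plain pole breaks up into plain poles, so the configurations of plain degree at most $n$ form a closed subvariety.

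Let $\Delta_{\mathbf k}\subset\mathcal P_{\mathbf k}$ be the subvariety of plain degree zero. Let $L_{\mathbf m}\subset\mathcal P_{\mathbf m}$ be the subvariety of configurations consisting of a single defect at the origin.

**Proposition 3.4:** *We have $\operatorname{codim}L_{\mathbf m}=\operatorname{codim}C_{\mathbf m}$. The real codimension of $\Delta_{\mathbf k}$ in $\mathcal P_{\mathbf k}$ is at least $c_1k_1$.*

**Proof:** Let $J$ denote jets at $0$ of a fixed large order, and consider
$$e:\mathcal P_{\mathbf m}\times JG\to JY,\qquad (\xi,g)\mapsto g\cdot Jf_\xi .$$
Let $\xi\in L_{\mathbf m}$, and represent $g$ by a germ. Extend $gf_\xi$ to a holomorphic family of germs $h_\gamma$, indexed by the jets $\gamma$ near $e(\xi,g)$, with $Jh_\gamma=\gamma$. These germs define a family of configurations $\xi(\gamma)$, and $h_\gamma=g_\gamma f_{\xi(\gamma)}$ for a family of $G$-valued germs $g_\gamma$. This gives a local section of $e$ through $(\xi,g)$.

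So the composite of $e$ with $JY\to JX$ is a submersion along $L_{\mathbf m}\times JG$. That set is the preimage of $C_{\mathbf m}$ and maps onto it. This proves the first assertion.

The translates of $L_{\mathbf m}$ sweep out a subvariety of codimension $\operatorname{codim}C_{\mathbf m}-1$. By 3.1(b) and 2.3, the configurations consisting of defects of multiplicities $\mathbf m^1,\dots,\mathbf m^r$ have real codimension
$$\sum_j2(\operatorname{codim}C_{\mathbf m^j}-1)\ge c_1\sum_jm^j_1=c_1k_1 .$$
Finitely many such sets cover $\Delta_{\mathbf k}$. ∎

## §4. Homotopy Stabilization of Principal Parts

### *(i) Two lemmas on connectivity*

A pair is $q$-connected if its inclusion map is. For $q<0$ the condition is empty.

**Lemma 4.1:** *Let $\pi:B\to B'$ be a submersion of manifolds.*

*(a) If every fibre is contractible, then $\pi$ is a weak equivalence.*

*(b) If $A\subset B$ is open and $(\Phi,\Phi\cap A)$ is $q$-connected for every fibre $\Phi$, then $(B,A)$ is $q$-connected.*

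**Proof:** A Serre microfibration with $(q-1)$-connected fibres is $q$-connected ([GRW, Proposition 2.6], extending [We]). A submersion is a microfibration, so (a) follows.

For (b), consider the space of paths which lie in a fibre and end in $A$. It deformation retracts onto $A$. Evaluation at the initial point maps it to $B$ with $(q-1)$-connected fibres. This map is a microfibration. Indeed, a compact family of such paths can be carried to nearby fibres by a connection, and its initial points can be adjusted along short geodesics in the fibres. The end points remain in the open set $A$. ∎

**Lemma 4.2:** *Let $A$ be open in a manifold $B$. Let $B$ be a finite disjoint union of sets $B_0,B_1,\dots$, with each $B_0\cup\dots\cup B_n$ closed. Suppose that for each $n$ we have a closed semialgebraic subset $\Delta_n$ of a smooth variety $M'_n$, a manifold $M_n$, and a local diffeomorphism to $B$ from an open set $O_n\subset M_n'\times M_n$, such that:*

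1. *the preimage of $B_n$ is $O_n\cap(\Delta_n\times M_n)$, and it maps bijectively to $B_n$;*
2. *$\Delta_n$ has real codimension at least $q+1-n$ in $M'_n$;*
3. *$(\Phi,\Phi\cap A)$ is $(n-1)$-connected for each fibre $\Phi$ of $B_n\to\Delta_n$.*

*Then $(B,A)$ is $q$-connected.*

**Proof:** Filter each $\Delta_n$ by finitely many closed sets whose successive differences are submanifolds. This gives a filtration of $B$ of the same kind. A stratum $\Sigma\subset B_n$ has codimension $d\ge q+1-n$. By 4.1(b) the pair $(\Sigma,\Sigma\cap A)$ is $(n-1)$-connected, hence $(q-d)$-connected.

By induction on the number of strata, we may assume that $\Sigma$ is closed and that $(B\setminus\Sigma,A\setminus\Sigma)$ is $q$-connected. Put $A_1=A\cup(B\setminus\Sigma)$. Then $(A_1,A)$ is $q$-connected. The space $B$ is the union of $A_1$ and a tubular neighbourhood of $\Sigma$. Up to homotopy, it is obtained from $A_1$ by attaching one $(j+d)$-cell for each $j$-cell in a CW model of $(\Sigma,\Sigma\cap A)$. We may take $j>q-d$ for all these cells, so $(B,A_1)$ is $q$-connected too. ∎

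### *(ii) Configurations of plain poles*

Fix a finite set $K\subset\mathbb C$, which will be the set of defects. Let $\mathrm{Sym}_n(K)$ be the space of monic polynomials of degree $n$ with no root in $K$. Let $\mathrm{Sym}_n^+(K)$ be the open set of those having a simple root $z_+$ whose real part exceeds that of every other root and of every point of $K$. There we write $p=(z-z_+)\hat p$. For any space over $\mathrm{Sym}_n(K)$, a superscript $+$ denotes the part over $\mathrm{Sym}_n^+(K)$.

**Lemma 4.3:** *The pair $(\mathrm{Sym}_n(K),\mathrm{Sym}^+_n(K))$ is $(n-1)$-connected.*

**Proof:** We may assume $n\ge1$. The space $\mathrm{Sym}_n(K)$ is the complement of $|K|$ affine hyperplanes in general position in $\mathbb C^n$. By Hattori [Ha], such a complement has the homotopy type of the $n$-skeleton of a torus, and the evaluation map $\mathrm{Sym}_n(K)\to(\mathbb C^*)^K$ is $n$-connected.

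The map $p\mapsto\hat p$ is a homotopy equivalence $\mathrm{Sym}^+_n(K)\to\mathrm{Sym}_{n-1}(K)$. It commutes with evaluation up to homotopy, because $\zeta-z_+$ lies in the left half-plane for $\zeta\in K$. So evaluation is $(n-1)$-connected on $\mathrm{Sym}_n^+(K)$, and the lemma follows. ∎

We now add labels. For $b\ge1$, let $\mathcal R^b_n(K)$ be the variety of pairs
$$p\in\mathrm{Sym}_n(K),\qquad\gamma:\operatorname{Spec}\mathbb C[z]/(p^b)\to Y'\quad\text{with }s_1\circ\gamma=p .$$
Since $s_1:Y'\to\mathbb C$ is smooth, $\mathcal R_n^b(K)$ is smooth over $\mathrm{Sym}_n(K)$, and it is an iterated affine bundle over $\mathcal R_n(K)=\mathcal R^1_n(K)$. A point of $\mathcal R_n(K)$ is a polynomial together with a map from its zero scheme to $F$.

Choose a contractible semialgebraic open set $V\subset F$ whose complement has smaller dimension. For instance, triangulate the connected manifold $F$ semialgebraically. Then take the open top-dimensional simplices together with the open faces corresponding to a spanning tree of the dual graph. Put
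$$A'=\{(p,\gamma)\in\mathcal R_n^+(K):\gamma(z_+)\in V\}.$$

**Lemma 4.4:** *The pair $(\mathcal R_n(K),A')$ is $(n-1)$-connected.*

**Proof:** Call a root $\zeta$ of $p$ *tame* if $\gamma(\zeta)\in V$. Let $B_j$ be the locus with exactly $j$ tame roots, counted with multiplicity. We apply 4.2 with $q=n-1$. Take $M_j\subset\mathcal R_j(K)$ to be the open set where all roots are tame, and $\Delta_j\subset M'_j=\mathcal R_{n-j}(K)$ the closed set where none is. The local diffeomorphism is disjoint union.

A root of multiplicity $m$ with value outside $V$ imposes at least $2(m-1)+1\ge m$ real conditions. These are independent for different roots. So $\Delta_j$ has codimension at least $n-j$.

Fix a point of $\Delta_j$, and let $K'$ be the union of $K$ with its roots. The corresponding fibre $\Phi$ maps submersively onto $\mathrm{Sym}_j(K')$. The fibres of this map are products of jet spaces of $V$, so they are contractible. Moreover $\Phi\cap A'$ is the preimage of $\mathrm{Sym}^+_j(K')$. By 4.1(a) and 4.3, the pair $(\Phi,\Phi\cap A')$ is $(j-1)$-connected. ∎

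Let $\mathcal Q_n(K)\subset\mathcal P_{n\mathbf e_1}$ be the open set of configurations whose poles are all plain and lie outside $K$.

**Lemma 4.5:** *For large $b$ there is a surjective submersion $\mathcal R^b_n(K)\to\mathcal Q_n(K)$ over $\mathrm{Sym}_n(K)$ with contractible fibres. It sends $(p,\gamma)$ to the principal parts of any germ $f$ in $Y'$ which extends $\gamma$ and satisfies $s_1\circ f=p$.*

**Proof:** Such germs exist, locally in holomorphic families, because $s_1$ is a submersion.

For $y,y'$ in the same nonzero fibre of $s_1$, let $u(y,y')\in N$ be the element carrying $y$ to $y'$. Choose $b$ so that $s_1^b\log u$ extends to a regular function on $Y'\times_{\mathbb C}Y'$, with values in the Lie algebra of $N$. This function vanishes on the diagonal. If $f$ and $f'$ agree modulo $p^b$, then $p^b\log u(f,f')$ is divisible by $p^b$, so $u(f,f')$ is holomorphic. The map is therefore well defined and holomorphic.

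Restricting $f_\xi$ modulo $p^b$ gives a section. Multiplying it by $N$-valued germs gives local sections through every point. Finally, each fibre is one orbit of the unipotent group $N(\mathbb C[z]/(p^b))$, and hence is an affine space. ∎

Let $\Lambda$ be the manifold of principal parts of multiplicity $\mathbf e_1$ at the origin. By translation, every pole of this multiplicity has a *label* in $\Lambda$. Fix an open ball $V_0\subset\Lambda$. Let $A_n(K)\subset\mathcal Q_n^+(K)$ be the set where the label at $z_+$ lies in $V_0$.

**Proposition 4.6:** *The pair $(\mathcal Q_n(K),A_n(K))$ is $(n-1)$-connected.*

**Proof:** Assume $n\ge1$. By 4.1(a), the maps $\mathcal Q_n(K)\leftarrow\mathcal R^b_n(K)\to\mathcal R_n(K)$ are weak equivalences, and so are their restrictions over $\mathrm{Sym}_n^+(K)$. Likewise we have weak equivalences $\Lambda\leftarrow\tilde\Lambda\to F$, where $\tilde\Lambda$ is the fibre of $\mathcal R_1^b(\emptyset)$ over $p=z$. Using the $\mathbb C^*$-action on $Y'$, define
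$$\lambda:\mathcal R^{b,+}_n(K)\to\tilde\Lambda,\qquad \lambda(p,\gamma)(z)=\hat p(z_++z)^{-1}\cdot\gamma(z_++z).$$

The composite of $\lambda$ with the map to $\Lambda$ is the label at $z_+$. Its composite with the map to $F$ is $\hat p(z_+)^{-1}\gamma(z_+)$. Each linear factor of $\hat p(z_+)$ has positive real part, so $\hat p(z_+)$ has a continuous logarithm. The second composite is therefore homotopic to $\gamma(z_+)$.

The label map $\mathcal Q_n^+(K)\to\Lambda$ and the map $\gamma(z_+):\mathcal R_n^+(K)\to F$ are both product projections, and $V_0$ and $V$ are contractible. So $A_n(K)$ and $A'$, with their inclusions, both represent the homotopy fibre of $\lambda$. The result now follows from 4.4. ∎

### *(iii) Stabilization*

Let $k_1\ge1$. Let $A\subset\mathcal P_{\mathbf k}$ be the open set of configurations having a unique pole of greatest real part, this pole being of multiplicity $\mathbf e_1$ with label in $V_0$. Define
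$$\sigma_1:\mathcal P_{\mathbf k-\mathbf e_1}\to\mathcal P_{\mathbf k}$$
by adding a pole with a fixed label in $V_0$ at the point $1+M$, where $M$ is the maximum of $0$ and the real parts of the existing poles. This identifies $\mathcal P_{\mathbf k-\mathbf e_1}$ with a deformation retract of $A$. The maps $\sigma_i$ for the other components are defined in the same way.

**Theorem 4.7:** *The map $\sigma_i:\mathcal P_{\mathbf k-\mathbf e_i}\to\mathcal P_{\mathbf k}$ is $(\lceil c_ik_i\rceil-1)$-connected. For $i=1$, this remains true after any closed subvariety of $\Delta_{\mathbf k}$ is removed from the target.*

**Proof:** Take $i=1$, and apply 4.2 with $q=\lceil c_1k_1\rceil-1$ to the decomposition of $\mathcal P_{\mathbf k}$ by plain degree $n$. We use
$$M'_n=\mathcal P_{\mathbf k-n\mathbf e_1},\qquad \Delta_n=\Delta_{\mathbf k-n\mathbf e_1},\qquad M_n=\mathcal Q_n(\emptyset),$$
and the union map of 3.1(b). Condition 1 is clear.

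By 3.4, the codimension of $\Delta_n$ is at least $c_1(k_1-n)\ge c_1k_1-n$. Since the codimension is an integer, condition 2 follows.

Over a configuration of defects with support $K$, the fibre pair is $(\mathcal Q_n(K),A_n(K))$. So condition 3 is 4.6.

Removing a closed subvariety of $\Delta_{\mathbf k}$ changes only the piece $n=0$, where condition 3 is empty. ∎

Since $\mathcal P_{\mathbf 0}$ is a point, every $\mathcal P_{\mathbf k}$ is connected.

For $\xi\in\mathcal P_{\mathbf k}$ and $\eta\in\mathcal P_{\mathbf k'}$, let $\xi*\eta$ be the union of $\xi$ with the translate of $\eta$ by $\rho$. Here $\rho$ is a sufficiently large positive number depending continuously on $(\xi,\eta)$. Up to homotopy this product is independent of $\rho$. Rotating $\rho$ through a half turn shows that it is homotopy commutative.

Since $\mathcal P_{\mathbf k'}$ is connected, multiplication by a fixed $\eta$ is homotopic to a composite of maps $\sigma_i$. Hence
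$$\xi\mapsto\xi*\eta\ \text{ is a }q(\mathbf k)\text{-connected map }\ \mathcal P_{\mathbf k}\to\mathcal P_{\mathbf k+\mathbf k'}. \tag{4.8}$$

**Lemma 4.9:** *In good multi-degrees, $\iota$ carries $*$ to the loop sum, up to homotopy.*

**Proof:** Take $\rho$ so large that the curves $\iota(\xi)$ and $\iota(\eta)$ both map $\{|z|\ge\rho/4\}$ into a fixed ball in $U$ about the base point. Cut them off inside this ball so that they are constant for $|z|\ge\rho/2$. Placing them side by side, with centres $0$ and $\rho$, gives a map $h$ representing the loop sum.

Near its poles $h$ is holomorphic, and its configuration is $\xi*\eta$. So $h=g\cdot\iota(\xi*\eta)$ for a unique $g\in\Omega^2S$, which depends continuously on $(\xi,\eta)$. The group $S$ has the homotopy type of a compact torus, so $\Omega^2S$ is contractible. ∎

**Proof of Theorem A:** Choose a good $\mathbf l$ with positive entries, such as the class of a curve cut out by very ample divisors, and fix $\eta\in\mathcal P_{\mathbf l}$. Let $\mathcal P_\infty$ be the telescope of
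$$\mathcal P_{\mathbf k}\to\mathcal P_{\mathbf k+\mathbf l}\to\mathcal P_{\mathbf k+2\mathbf l}\to\cdots$$
under multiplication by $\eta$. By (4.8), the map $\mathcal P_{\mathbf k}\to\mathcal P_\infty$ is $q(\mathbf k)$-connected. By 4.9, $\iota_{\mathbf k}$ extends to a map $\mathcal P_\infty\to\Omega^2_{\mathbf k}X$. This is a homology isomorphism by (1.1).

Fix $j\ge1$ and take $n$ large. By (4.8) and homotopy commutativity, the restriction of the product
$$\mathcal P_{\mathbf k+n\mathbf l}\times\mathcal P_{n\mathbf l}\to\mathcal P_{\mathbf k+2n\mathbf l}$$
to either factor is surjective on $\pi_1$ and on $\pi_j$. In a product, the fundamental group of one factor acts trivially on the homotopy groups of the other. So $\pi_1$ acts trivially on $\pi_j(\mathcal P_{\mathbf k+2n\mathbf l})$.

Thus $\mathcal P_\infty$ is a simple space, as is $\Omega^2_{\mathbf k}X$. By Whitehead's theorem, the map between them is a weak equivalence. Hence $\iota_{\mathbf k}$ is $q(\mathbf k)$-connected. ∎

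## §5. Sharpness of the Range

### *(i) A cycle missed by curves of low degree*

A curve which passes often through the worst singularities of $D_1$ must have large intersection number with $D_1$. Such curves form an algebraic cycle of small codimension, and this cycle detects the failure of stability.

**Proof of Theorem B:** Take $i=1$, and let $\mathbf m$ and $a$ be as in 2.3. Note that $m_1\ge2$. By 3.4 we can choose a component $L$ of $L_{\mathbf m}$ of codimension $a+1$. Write
$$t=q(\mathbf k)+1=2ra=c_1rm_1 .$$
The minimum in (1.2) is attained at $1$, so $c_1(k_1+1)\le t$. Therefore $k_1<rm_1$.

For $\mathbf k'\ge r\mathbf m$, let $Z_{\mathbf k'}\subset\mathcal P_{\mathbf k'}$ be the closure of the set of configurations having $r$ distinct poles which are translates of elements of $L$. By 3.1(b), it is a nonempty subvariety of pure complex codimension $ra$. It has a fundamental class
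$$[Z_{\mathbf k'}]\in H^t(\mathcal P_{\mathbf k'},\mathcal P_{\mathbf k'}\setminus Z_{\mathbf k'}).$$
Every point of $Z_{\mathbf k'}$ has plain degree at most $k_1'-rm_1$, since this is a closed condition.

Choose $\mathbf k^+\ge\mathbf k$ with $\mathbf k^+\ge r\mathbf m$ and $k^+_1=rm_1$, and put $Z=Z_{\mathbf k^+}$. Then $Z\subset\Delta_{\mathbf k^+}$. Consider the stabilization maps
$$\mathcal P_{\mathbf k}\longrightarrow\mathcal P_{\mathbf k^+-\mathbf e_1}\xrightarrow{\ \sigma_1\ }\mathcal P_{\mathbf k^+}\setminus Z .$$
The first is $(t-1)$-connected by (4.8). The second is $(t-1)$-connected by 4.7, because $c_1k_1^+=t$.

Take a small $t$-disc meeting $Z$ transversally in a single smooth point. Its boundary sphere can be deformed into $\mathcal P_{\mathbf k}$ within the complement of $Z$. This gives a class $\zeta\in H_t(\mathcal P_{\mathbf k^+},\mathcal P_{\mathbf k})$ on which $[Z]$ takes the value $\pm1$.

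We claim that $\zeta$ survives any further stabilization $\tau:\mathcal P_{\mathbf k^+}\to\mathcal P_{\mathbf k'}$. Near $\tau(\xi)$, Proposition 3.1(b) identifies $\mathcal P_{\mathbf k'}$ with $\mathcal P_{\mathbf k^+}\times\mathcal P_{\mathbf k'-\mathbf k^+}$. The poles in the second factor have multiplicities $\mathbf e_j$ and keep them under small deformations. So none of them has multiplicity $\mathbf m$. Locally, then,
$$Z_{\mathbf k'}=Z\times\mathcal P_{\mathbf k'-\mathbf k^+}.$$
It follows that $\tau^{-1}Z_{\mathbf k'}=Z$ and $\tau^*[Z_{\mathbf k'}]=[Z]$. Thus $Z_{\mathbf k'}$ misses the image of $\mathcal P_{\mathbf k}$, and its class takes the value $\pm1$ on $\tau_*\zeta$. Consequently
$$H_t(\mathcal P_{\mathbf k'},\mathcal P_{\mathbf k};\mathbb Q)\ne0 .$$

Finally take $\mathbf k'=\mathbf k+n\mathbf l$, with $\mathbf l$ as in the proof of Theorem A and $n$ so large that $\mathbf k'\ge\mathbf k^+$ and $\iota_{\mathbf k'}$ is $(t+1)$-connected. By 4.9, the last group is then isomorphic to $H_t(\Omega^2_{\mathbf k}X,\mathrm{Hol}_{\mathbf k}(X);\mathbb Q)$. ∎

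### *(ii) The best constant*

**Proof of Corollary C:** If an integer $t$ satisfies $t\le c(X)l(\mathbf k)-1$, then $t+1<c_i(k_i+1)$ for every $i$. So $t<q(\mathbf k)$, and Theorem A gives the first assertion.

Now suppose that the $D_i$ are indivisible and that $c(X)<c_0\le1$. Choose a good $\mathbf k^0$ with positive entries such that $\min c_ik^0_i<c_0\,l(\mathbf k^0)$. This is an open condition on the ray of $\mathbf k^0$. We may therefore assume that $c_ik_i^0=c_jk_j^0$ only when $c_iD_i=c_jD_j$ in $\operatorname{Pic}X\otimes\mathbb Q$. In that case indivisibility gives $D_i\sim D_j$ and $c_i=c_j$.

Let $i$ attain the minimum of $c_ik_i^0$. Then $c_i<1$, so 2.3 applies to $D_i$ and provides $\mathbf m$ and $a$ with $c_im_i=2a$. Since $D_i$ is indivisible, some class in $H_2(X)$ has intersection numbers $\mathbf k^1$ with $k^1_i=-1$. Put
$$\mathbf k=nm_i\mathbf k^0+\mathbf k^1 .$$
For large $n$ this multi-degree is good, the minimum in (1.2) is attained at $i$, and
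$$q(\mathbf k)+1=2ank_i^0\le c_0\,l(\mathbf k)-1 .$$
By Theorem B the relative homology is nonzero in this dimension. So (1.1) fails for $c_0$, and hence for every larger constant.

If $S$ is unipotent, it has no nontrivial characters, so the $D_i$ form a basis of $\operatorname{Pic}X$. They are then indivisible, every $\mathbf k\in\mathbb N^\kappa$ is good, and $c(X)=\min c_i$.

Finally, let $0<u<v$ be integers. Example 2.5 with $\nu=2u+1$ and $d=4v$ has $c(X)=u/v$. ∎

The fourfolds mentioned in the introduction are the case $\nu=3$ of Example 2.5. There $c_1=4/d$ and $a=2$. For $\mathbf k=(rd-1,\dots,rd-1)$ with $r\geq1$, Theorems A and B show that the connectivity of $\iota_{\mathbf k}$ is exactly $4r-1$, however large $d$ may be.
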